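\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\At}{\mathit{At}}
\newcommand{\id}{\mathit{id}}
\newcommand{\li}{\mathcal{L}}
\newcommand{\Prog}{\mathbb{P}}
\newcommand{\Lw}{\mathbf{L}^{\mathit{op}}_{\Sigma}}
\newcommand{\cat}{\mathbin{::}}
\newcommand{\catbar}{\mathbin{\overline{::}}}
\newcommand{\elist}{[\,]}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\sld}[1]{\overset{#1}{\rightsquigarrow}}
\newcommand{\Nat}{\mathtt{Nat}}
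\newcommand{\List}{\mathtt{List}}
\newcommand{\ze}{\mathsf{z}}
\newcommand{\su}{\mathsf{s}}
\newcommand{\co}{\mathsf{c}}
\newcommand{\nil}{\mathsf{nil}}

\title{Proof Forests for the Bialgebraic Semantics of Logic Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Logic programming, SLD-resolution, saturated semantics,
compositionality}

\begin{document}

\begin{abstract}
Bonchi and Zanasi assign to each goal of a logic program a saturated
$\vee$-tree, in which all atoms are resolved at once under a common
substitution. Their main theorem says that the answers in this tree are exactly
the correct answers of SLD-resolution. The original proof passes through two
further kinds of tree, two normalisation arguments and a distributive law on
presheaves, and it invokes a completeness theorem of Komendantskaya and Power.
We give a one-page proof that assumes only the existence of most general
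unifiers. Both procedures take apart the same finite proof forest: the saturated
tree removes one level at a time, and SLD-resolution one root at a time. We also
give short proofs of the companion theorems on atomic goals and on
compositionality.
\end{abstract}

\maketitle

\section{Introduction}

A parallel semantics for a programming language has to be measured against the
sequential one: it should add no results and lose none. In logic programming the
standard of comparison is SLD-resolution, which treats one atom of a goal at a
time and uses most general unifiers.

The bialgebraic semantics of Bonchi and Zanasi~\cite{BZ15} departs from it in
both respects. A step treats all the atoms of a goal together, and it may use
any substitution, provided that the same one serves for every atom. These steps
form the \emph{saturated $\vee$-tree} of the goal. The semantics is
compositional for substitution and conjunction, and the development culminates
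in its soundness and completeness~\cite[Th.~10.10]{BZ15}: the tree of $G$
contains a refutation with answer $\theta$ if and only if $\theta$ is a correct
answer of SLD-resolution for $G$.

In this paper we prove that theorem directly from the definitions. The rest of
the introduction describes the argument and compares it with the original one.

\subsection*{One Forest, Two Traversals}
A \emph{proof forest} is a finite forest of atoms in which each node, together
with its children, is an instance of a program clause. We show that both sides
of the theorem say that $G\theta$ is the list of roots of a proof forest.

For either procedure, a refutation read backwards builds such a forest.
Conversely, suppose that the forest is given. Its successive levels are the
goals along a refutation in the saturated $\vee$-tree. Deleting its roots one by
one gives an SLD-refutation, because each clause instance factors through a most
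general unifier. There is nothing more to the proof.

\subsection*{What Is No Longer Needed}
The proof in~\cite{BZ15} is a chain of four reductions. The table lists them,
with the numbering of that paper.

\begin{center}\small
\begin{tabular}{|p{4.1cm}|p{8.9cm}|}
\hline
\textbf{reduction} & \textbf{ingredients in \cite{BZ15}}\\
\hline
goals to single atoms &
the distributive law (Prop.~9.3, 9.4), two-fold compositionality (Th.~9.9),
normalisation of refutations (Prop.~10.6)\\
\hline
saturated $\vee$-trees to saturated $\wedge\vee$-trees &
the representation map and its effect on refutations (Constr.~10.3,
Prop.~10.4, 10.8)\\
\hline
saturated $\wedge\vee$-trees to coinductive trees &
a second normalisation (Prop.~6.3), compositionality for atoms (Th.~4.8),
desaturation by ordinal induction (Constr.~5.2, Th.~5.3)\\
\hline
coinductive trees to SLD-resolution &
a soundness and completeness theorem cited from \cite[Th.~4.8]{KP11}\\
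\hline
\end{tabular}
\end{center}

\noindent
Our proof uses none of these ingredients. Nor does it assume the classical
soundness and completeness of SLD-resolution, or the lifting lemma. It holds for
every selection rule, and for goals read either as lists or as sets. The theorem
on atomic goals \cite[Th.~6.2]{BZ15} becomes a corollary. Compositionality
\cite[Th.~9.9]{BZ15} plays no part in the argument, and we prove it separately
by one use of finality.

\subsection*{Related works}
Proof trees for logic programs go back to Clark~\cite{Clark79}. Proving the
completeness of SLD-resolution by induction on their size is the method of
St\"ark~\cite{Stark90}; see also~\cite{Apt97}. The implication
$(3)\Rightarrow(2)$ of Theorem~\ref{thm:main} is his argument, written out in
full with most general unifiers as pushouts~\cite{Goguen89}. Derivations that
resolve all atoms at once, using most general unifiers, were studied by Wolfram,
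Maher and Lassez~\cite{WML84}. Recent comparisons of sequential derivations with
tree-shaped proofs include~\cite{FK17,GHMLR26}.

Two ideas come from~\cite{BZ15} itself. Its conclusions remark, without proof,
that $\theta$ is an answer in the tree of $G$ exactly when $G\theta$ lies in the
least $C$-model~\cite{FLMP89}. This is in essence our equivalence
$(1)\Leftrightarrow(3)$. Also, the refutations that we read off a forest have
the normal form of \cite[Prop.~10.6]{BZ15}. Our contribution is to observe that
such refutations are just the levels of a proof forest, and that starting from
this fact makes the four reductions unnecessary.

The finality argument in Section~\ref{sec:comp} is the usual one of bialgebraic
semantics~\cite{TP97}, specialised to the case at hand. Saturation for logic
programs has been developed further in~\cite{KP18,GZ21}. We know of no other
proof of the main theorem of~\cite{BZ15}.

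\subsection*{Synopsis}
Section~\ref{sec:background} defines the two procedures.
Section~\ref{sec:main} contains the whole proof of the main theorem.
Section~\ref{sec:atoms} deduces the theorem on atomic goals, and
Section~\ref{sec:comp} proves compositionality.

\section{Background}\label{sec:background}

The definitions in this section are those of \cite[\S 2.4, \S 2.5, \S 10]{BZ15}.

\subsection{Terms, Atoms and Substitutions}
Fix a signature $\Sigma$ and a set of predicate symbols. A \emph{substitution}
$\theta\colon n\to m$ is an $n$-tuple of $\Sigma$-terms in the variables
$x_1,\dots,x_m$. Substitutions are the arrows of a category $\Lw$, whose objects
are the natural numbers. Let $\At(n)$ be the set of atoms with variables among
$x_1,\dots,x_n$. For $A\in\At(n)$ we write $A\theta\in\At(m)$ for the result of
applying $\theta$, so that $A(\rho\circ\theta)=(A\theta)\rho$.

A \emph{goal} is an element of $\li\At(n)$, the set of finite lists over
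$\At(n)$. The number $n$ is part of the data of an atom or a goal. Substitutions
act on lists entrywise, $\cat$ is concatenation, and $\elist$ is the empty list.

A \emph{unifier} of $A\in\At(n)$ and $H\in\At(r)$ is a pair of substitutions
$\langle\sigma,\tau\rangle$ with a common target such that $A\sigma=H\tau$. It
is \emph{most general} if every unifier of $A$ and $H$ equals
$\langle\rho\circ\sigma,\rho\circ\tau\rangle$ for a unique $\rho$. The following
is the only outside result used for the main theorem.

\begin{proposition}[Unification \cite{Robinson65,Goguen89}]\label{prop:mgu}
If two atoms have a unifier, then they have a most general unifier.
\end{proposition}

\noindent
To obtain this form from the usual one, run the unification algorithm on the
disjoint union of the $n+r$ variables, and take as target the variables that it
leaves unbound.

\subsection{Logic Programming}
Fix a \emph{program} $\Prog$, that is, a finite set of clauses $H\leftarrow B$
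with $H$ an atom and $B$ a list of atoms. Let $x_1,\dots,x_r$ be the variables
of such a clause, including those that occur only in $B$. For each
$\tau\colon r\to m$ we call $H\tau\leftarrow B\tau$ an \emph{instance over $m$}.
Applying a substitution to an instance gives another instance.

\begin{definition}\label{def:sld}
Let $G=G_1\cat[A]\cat G_2$ be a goal, $H\leftarrow B$ a clause, and
$\langle\sigma,\tau\rangle$ a most general unifier of $A$ and $H$. These data
give the \emph{SLD-step}
\[
  G\ \sld{\sigma}\ G_1\sigma\cat B\tau\cat G_2\sigma
\]
with \emph{selected atom} $A$. An \emph{SLD-refutation} for $G$ is a sequence of
$h\geq0$ such steps from $G$ to $\elist$. If their labels are
$\sigma_1,\dots,\sigma_h$, its \emph{computed answer} is
$\sigma_h\circ\dots\circ\sigma_1$. Its \emph{correct answers} are the
substitutions $\rho\circ\sigma_h\circ\dots\circ\sigma_1$, for arbitrary $\rho$.
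\end{definition}

\begin{convention}\label{conv:sets}
SLD-resolution may also be run on sets of atoms, as in \cite[\S 2.5]{BZ15}. This
amounts to deleting repeated atoms from the initial goal and after each step.
We treat both readings.
\end{convention}

\subsection{\texorpdfstring{Saturated $\vee$-Trees}{Saturated or-Trees}}

\begin{definition}\label{def:sat}
Let $A_1,\dots,A_k\in\At(n)$, with $k\geq0$, and let $\sigma\colon n\to m$. Each
choice of instances $A_1\sigma\leftarrow K_1,\dots,A_k\sigma\leftarrow K_k$ over
$m$ gives a \emph{saturated step}
\[
  [A_1,\dots,A_k]\ \xrightarrow{\ \sigma\ }\ K_1\cat\dots\cat K_k .
\]
The \emph{saturated $\vee$-tree} for $G$ is the unfolding of these steps from
$G$, with goals on its nodes and substitutions on its edges. A \emph{refutation
subtree} is a path from the root to a node labelled $\elist$. If its edges are
labelled $\sigma_1,\dots,\sigma_h$, its \emph{answer} is
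$\sigma_h\circ\dots\circ\sigma_1$.
\end{definition}

\noindent
The case $k=0$ gives a step $\elist\xrightarrow{\sigma}\elist$ for every
$\sigma$.

\section{Soundness and Completeness}\label{sec:main}

\begin{definition}\label{def:forest}
A \emph{proof forest} for $K\in\li\At(m)$ is a finite ordered forest, labelled
in $\At(m)$, with the following properties.
\begin{enumerate}
\item The list of labels of its roots is $K$.
\item If a node has label $A$ and its children have the (possibly empty) list of
labels $K'$, then $A\leftarrow K'$ is an instance over $m$.
\end{enumerate}
We call $K$ \emph{provable} if it has a proof forest.
\end{definition}

The equivalence of (1) and (2) below is \cite[Th.~10.10]{BZ15}.

\begin{theorem}[Soundness and Completeness]\label{thm:main}
For every goal $G\in\li\At(n)$ and substitution $\theta\colon n\to m$, the
following are equivalent.
\begin{enumerate}
\item The saturated $\vee$-tree for $G$ has a refutation subtree with answer
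$\theta$.
\item Some SLD-refutation for $G$ has $\theta$ as a correct answer.
\item $G\theta$ is provable.
\end{enumerate}
Moreover, the atoms in \textup{(2)} may be selected by any prescribed rule.
\end{theorem}

One observation covers the soundness of both procedures. For
$K,K'\in\li\At(m)$, say that $K$ \emph{follows from} $K'$ if each atom of $K$
either occurs in $K'$ or is the head of an instance over $m$ whose body atoms
all occur in $K'$.

\begin{proposition}\label{prop:back}
Let $G_0,\dots,G_h$ be goals with $G_h=\elist$, and suppose that
$G_{i-1}\sigma_i$ follows from $G_i$ for $1\leq i\leq h$. Then
$G_0(\rho\circ\sigma_h\circ\dots\circ\sigma_1)$ is provable for every $\rho$
for which the composite is defined.
\end{proposition}

\begin{proof}
We use induction on $h$. For $h=0$ take the empty forest. For $h>0$ put
$\theta'=\rho\circ\sigma_h\circ\dots\circ\sigma_2$. By induction $G_1\theta'$
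has a proof forest $F$. Since instances are closed under substitution,
$G_0\sigma_1\theta'$ follows from $G_1\theta'$. So each of its atoms has a proof
tree: either a tree of $F$, or a new root placed above copies of trees of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(1)\Rightarrow(3)$ and $(2)\Rightarrow(3)$.
If a step of either kind leads from $K$ to $K'$ with label $\sigma$, then
$K\sigma$ follows from $K'$ by the definition of the step. Deleting repeated
atoms affects neither this relation nor provability. Now apply
Proposition~\ref{prop:back}, with $\rho$ the identity in case (1).

\smallskip
$(3)\Rightarrow(1)$.
Take a proof forest for $G\theta$, and let $K_d$ list its labels at depth $d$
from left to right. Then $K_0=G\theta$, and $K_h=\elist$ for some $h\geq1$. Each
$K_{d+1}$ arises from $K_d$ by replacing every atom with the body of an instance
having that atom as head. Hence
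\[
  G\xrightarrow{\ \theta\ }K_1\xrightarrow{\ \id_m\ }K_2
   \xrightarrow{\ \id_m\ }\cdots\xrightarrow{\ \id_m\ }K_h=\elist
\]
is a refutation subtree, and its answer is $\theta$.

\smallskip
$(3)\Rightarrow(2)$.
We use induction on the number of nodes of a proof forest $F$ for $G\theta$, for
all $G$ and $\theta$ at once. If $G=\elist$, the refutation with no steps has
computed answer $\id_n$, so $\theta$ is a correct answer.

Otherwise write $G=G_1\cat[A]\cat G_2$, where $A$ is whichever atom is selected.
The corresponding root $A\theta$ of $F$ and its children form an instance
$H\gamma\leftarrow B\gamma$ of a clause $H\leftarrow B$. Thus
$\langle\theta,\gamma\rangle$ unifies $A$ and $H$. By
Proposition~\ref{prop:mgu} there are a most general unifier
$\langle\sigma,\tau\rangle$ and a substitution $\rho$ with
$\theta=\rho\circ\sigma$ and $\gamma=\rho\circ\tau$. The resulting step
$G\sld{\sigma}G'$ satisfies
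\[
  G'\rho=(G_1\sigma\cat B\tau\cat G_2\sigma)\rho
        =G_1\theta\cat B\gamma\cat G_2\theta .
\]
So deleting that root from $F$ leaves a smaller proof forest for $G'\rho$. By
induction, $G'$ has a refutation with a computed answer $\kappa$ such that
$\rho=\rho'\circ\kappa$ for some $\rho'$. Prefixing the step gives a refutation
for $G$ with computed answer $\kappa\circ\sigma$, and
$\theta=\rho'\circ\kappa\circ\sigma$ is one of its correct answers.

When goals are read as sets, delete with each repeated atom its tree in the
forest. This only makes the forest smaller, so the same induction applies.
\end{proof}

\begin{example}
Take the running example of~\cite{BZ15}, a program for lists of numbers:
\begin{align*}
 \List(\co(x_1,x_2))&\leftarrow\Nat(x_1),\List(x_2) & \List(\nil)&\leftarrow\\
 \Nat(\su(x_1))&\leftarrow\Nat(x_1) & \Nat(\ze)&\leftarrow
\end{align*}
Let $G=[\Nat(x_1),\List(\co(x_1,x_2))]$ and
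$\theta=\langle\su(\ze),\nil\rangle\colon2\to0$. Here is a proof forest for
$G\theta$.
\[
\xymatrix@C=.3cm@R=.35cm{
 \Nat(\su(\ze))\ar@{-}[d] & & \List(\co(\su(\ze),\nil))\ar@{-}[dl]\ar@{-}[dr] & \\
 \Nat(\ze) & \Nat(\su(\ze))\ar@{-}[d] & & \List(\nil)\\
 & \Nat(\ze) & &
}
\]
Its three levels give three saturated steps:
\[
 G\xrightarrow{\ \theta\ }[\Nat(\ze),\Nat(\su(\ze)),\List(\nil)]
  \xrightarrow{\ \id_0\ }[\Nat(\ze)]\xrightarrow{\ \id_0\ }\elist .
\]
Its six nodes, removed leftmost root first, give six SLD-steps with computed
answer $\theta$:
\begin{align*}
 G&\sld{\langle\su(x_1),x_2\rangle}[\Nat(x_1),\List(\co(\su(x_1),x_2))]
   \sld{\langle\ze,x_1\rangle}[\List(\co(\su(\ze),x_1))]\\
  &\sld{\id_1}[\Nat(\su(\ze)),\List(x_1)]
   \sld{\id_1}[\Nat(\ze),\List(x_1)]
   \sld{\id_1}[\List(x_1)]\sld{\langle\nil\rangle}\elist .
\end{align*}
\end{example}

\section{Soundness and Completeness: the Atomic Case}\label{sec:atoms}

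The first half of~\cite{BZ15} works with trees whose nodes carry single atoms.
We recall them in order to deduce \cite[Th.~6.2]{BZ15}.

\begin{definition}
The \emph{saturated $\wedge\vee$-tree} for an atom $A$ has as its root an
$\wedge$-node labelled $A$. An $\wedge$-node labelled $A'$ has an $\vee$-child
labelled $\sigma$ for each substitution $\sigma$ and each instance
$A'\sigma\leftarrow K$. The children of that $\vee$-node are $\wedge$-nodes
labelled by the atoms of $K$, read as a list or as a set. The
\emph{$m$-coinductive tree} for an atom in $\At(m)$ is defined in the same way,
allowing only $\sigma=\id_m$.

In either tree, a \emph{refutation subtree} is a finite subtree that contains
the root, exactly one child of each of its $\wedge$-nodes, and all children of
each of its $\vee$-nodes. It is \emph{synched} if its $\vee$-nodes at each depth
$2i-1$ share one label $\sigma_i$. Its \emph{answer} is then
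$\sigma_h\circ\dots\circ\sigma_1$, where $2h-1$ is its greatest depth.
\end{definition}

\begin{corollary}[Atomic Goals]\label{cor:atoms}
Let $A\in\At(n)$ and $\theta\colon n\to m$. For $G=[A]$, the statements of
Theorem~\ref{thm:main} are also equivalent to each of the following.
\begin{enumerate}\setcounter{enumi}{3}
\item The $m$-coinductive tree for $A\theta$ has a refutation subtree.
\item The saturated $\wedge\vee$-tree for $A$ has a synched refutation subtree
with answer $\theta$.
\end{enumerate}
\end{corollary}

\begin{proof}
$(3)\Rightarrow(4)$. In a proof tree for $A\theta$, insert an $\vee$-node
labelled $\id_m$ directly below each node. If bodies are read as sets, keep only
one among any siblings with equal labels.

$(4)\Rightarrow(5)$. Relabel the root of the refutation subtree by $A$, and its
child by $\theta$.

$(5)\Rightarrow(3)$. Let $G_i$ list the labels of the subtree at depth $2i$.
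Then $G_0=[A]$, $G_h=\elist$, and $G_{i-1}\sigma_i$ follows from $G_i$. Apply
Proposition~\ref{prop:back}.
\end{proof}

\begin{remark}
In \cite[Th.~6.2]{BZ15}, statement (4) is phrased with ``some $m$'', and the
proof takes $m$ to be the target of $\theta$, as we do. The two readings agree
if that target is positive or $\Sigma$ has a constant, since surplus variables
in a proof forest can then be replaced by a term over the target. In the
remaining case one must use the target. For the clauses
$\mathtt{q}\leftarrow\mathtt{p}(x_1)$ and $\mathtt{p}(x_1)\leftarrow$ over the
empty signature, $[\mathtt{q}]$ is provable in $\li\At(1)$ but not in
$\li\At(0)$.
\end{remark}

\section{Compositionality}\label{sec:comp}

The compositionality theorem of~\cite{BZ15} is about a final coalgebra, which we
now describe explicitly. The semantics is built on the countable powerset
functor $\mathcal{P}_c$, so in this section $\Sigma$ is countable. For a
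presheaf $X\colon\Lw\to\mathbf{Set}$, write $u\theta$ for $X(\theta)(u)$ and put
\[
  \mathcal{R}X(n)=\prod_{\sigma\colon n\to m}\mathcal{P}_c\,X(m),
\]
where the product ranges over all $m$ and $\sigma$. A substitution $\theta$ acts
on $\mathcal{R}X$ by reindexing along $\sigma\mapsto\sigma\circ\theta$. We call
the coalgebras of $\li\At\times\mathcal{R}(-)$ \emph{systems}. Spelled out, they
are as follows.

\begin{definition}
A \emph{system} is a presheaf $X$ in which each $u\in X(n)$ has a \emph{label}
$\ell(u)\in\li\At(n)$ and, for each $\sigma\colon n\to m$, a countable set
$u^\sigma\subseteq X(m)$ of \emph{$\sigma$-children}, such that
\[
  \ell(u\theta)=\ell(u)\theta,\qquad (u\theta)^\sigma=u^{\sigma\circ\theta}.
\]
A \emph{morphism} of systems is a natural transformation $f$ with
$\ell(fu)=\ell(u)$ and $(fu)^\sigma=\{fv\mid v\in u^\sigma\}$.
\end{definition}

There is a final system $Z$, denoted $\mathcal{C}(\mathcal{R})(\li\At)$
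in~\cite{BZ15}. Indeed, every endofunctor of a presheaf category that preserves
$\aleph_1$-filtered colimits has a final coalgebra
(\cite{MP89}; see also \cite[\S 3]{San02}). Our functor preserves them because
$\mathcal{P}_c$ does, and because they commute with countable products in
$\mathbf{Set}$. This existence result serves only to define the semantics.

\begin{construction}\label{constr:sem}
Goals form a system $\li\At$, with $\ell(G)=G$ and
$G^\sigma=\{K\mid G\xrightarrow{\sigma}K\}$. The equation
$(G\theta)^\sigma=G^{\sigma\circ\theta}$ holds because $G^\sigma$ depends only
on $G\sigma$. For any system $X$, finite lists form a system $\li X$, with
\[
  \ell([u_1,\dots,u_k])=\ell(u_1)\cat\dots\cat\ell(u_k),\qquad
  [u_1,\dots,u_k]^\sigma=\{[v_1,\dots,v_k]\mid v_i\in u_i^\sigma\}.
\]
Here the two required equations hold entrywise. Finality gives unique morphisms
\[
  \sem{\cdot}\colon\li\At\to Z,\qquad \overline{::}\colon\li Z\to Z .
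\]
We write the second in infix form, and we write $\overline{\theta}$ for
$Z(\theta)$.
\end{construction}

These are the maps of \cite[Constr.~9.8]{BZ15}. The structure on $\li\At$ is the
coalgebra $\langle\id,p^\sharp_\delta\rangle$ of that paper, and the structure
on $\li X$ is the explicit formula for its law $\delta'$. Since $\sem{\cdot}$ is
a morphism, $\sem{G}$ has label $G$, and its $\sigma$-children are the $\sem{K}$
with $G\xrightarrow{\sigma}K$. Thus $\sem{G}$ has the same labelled paths as the
tree of Definition~\ref{def:sat}, and Theorem~\ref{thm:main} applies to it
unchanged.

\begin{theorem}[Two-Fold Compositionality]\label{thm:comp}
For all $G_1,\dots,G_k\in\li\At(n)$ and $\theta\colon n\to m$,
\[
  \sem{G_1\theta\cat\dots\cat G_k\theta}
  =\overline{\theta}\sem{G_1}\catbar\dots\catbar\overline{\theta}\sem{G_k}
  =\overline{\theta}\big(\sem{G_1}\catbar\dots\catbar\sem{G_k}\big).
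\]
\end{theorem}

\begin{proof}
Concatenation $\li\li\At\to\li\At$ and the entrywise map
$\li\sem{\cdot}\colon\li\li\At\to\li Z$ are natural and preserve labels. Both
also preserve the sets of $\sigma$-children. For concatenation this holds
because a saturated step with label $\sigma$ chooses an instance for each atom
independently. For $\li\sem{\cdot}$ it holds because the entrywise image of a
product of sets is the product of their images. Hence the two maps sending
$[G_1,\dots,G_k]$ to
\[
  \sem{G_1\cat\dots\cat G_k}\qquad\text{and}\qquad
  \sem{G_1}\catbar\dots\catbar\sem{G_k}
\]
are morphisms $\li\li\At\to Z$, and they are equal by finality. Apply this to
the goals $G_i\theta$. The first equality of the theorem then follows from
naturality of $\sem{\cdot}$, and the second from naturality of $\overline{::}$.
\end{proof}

\section{Conclusions}

The synchronisation in a saturated $\vee$-tree loses no answers because an
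answer can be applied in full at the first step. After that the threads have
nothing left to agree on, and each descends its own proof tree. SLD-resolution
descends the same trees but postpones the substitution, committing at each step
only to a most general unifier.

This gives soundness and completeness without compositionality and without any
translation between kinds of tree. Compositionality in turn needs only the
explicit formula for the distributive law. The derivation of that law from the
saturation adjunction, and its compatibility with the monad structures, are
separate results of~\cite{BZ15} that we have neither used nor reproved.

\end{document}
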